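\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Sharp results on partitioning a graph into a cycle and a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pokrovskiy proved that every graph $G$ has a cycle $C$ for which $G\sm C$ is empty or $\Delta(G\sm C)\le\frac12(|G\sm C|-1)$, and that $\Delta(G\sm C)\le\frac1{k+1}|G\sm C|+3$ can be achieved when $G$ is $k$-connected. We sharpen both theorems. In the second, we show that the optimal additive constant is $\frac{2k-1}{k+1}$ for every $k\ge2$. In the first, we show that for large graphs the bound improves to $\frac12|G\sm C|-1$ precisely when $G$ lies outside four explicit families. We also disprove Pokrovskiy's Ore-type strengthening of Lehel's Conjecture, and prove it for large graphs with no cut vertex.
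\end{abstract}

\section{Introduction}
How sparse can a graph be made by deleting the vertices of one cycle? We write $G\sm C$ for the graph left after deleting a cycle $C$ from $G$. As usual in this area, the empty set, vertices and edges count as cycles.

The question grew out of Lehel's Conjecture, which asserts that $V(G)$ can always be split into a cycle of $G$ and a cycle of its complement. This was proved for large graphs by \L uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, and in general by Bessy and Thomass\'e~\cite{BT}. Call a cycle $C$ \emph{good} if $G\sm C$ is empty or
$$\Delta(G\sm C)\le\tfrac12|G\sm C|-1.$$
By Dirac's Theorem, a good cycle gives the partition which Lehel asked for. Call $G$ \emph{exceptional} if it has no good cycle. Pokrovskiy found that exceptional graphs exist, but that they only just fail.

\begin{theorem}[Pokrovskiy, \cite{P}]\label{ThmP}
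Every graph $G$ has a cycle $C$ such that $G\sm C$ is empty or $\Delta(G\sm C)\le\frac12(|G\sm C|-1)$. If $G$ is $k$-connected, then it has a cycle $C$ with $\Delta(G\sm C)\le\frac1{k+1}|G\sm C|+3$.
\end{theorem}

He asked for the least constant $c_k$ which can replace the $3$. He showed that $c_1=-\frac12$ and that $-\frac{2k+1}{k+1}\le c_k\le3-\frac4{k+1}$ for $k\ge2$. He also asked for a classification of the exceptional graphs. We know of no later progress on either problem. Our first theorem solves the first problem.

\begin{theorem}\label{ThmConn}
For $k\ge2$, every $k$-connected graph $G$ has a cycle $C$ with
\begin{equation}\label{EqConn}
\Delta(G\sm C)\le\frac{|G\sm C|+2k-1}{k+1}.
\end{equation}
There are arbitrarily large $k$-connected graphs in which no cycle satisfies (\ref{EqConn}) strictly. Thus $c_k=\frac{2k-1}{k+1}$.
\end{theorem}

Our second theorem solves the classification problem for large graphs. A vertex of a set is \emph{dominating} if it is adjacent to all other vertices of that set.

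\begin{definition}\label{DefTypes}
In Types 1--3, $V(G)$ is partitioned into $R$, $\{s\}$ and $Y$, with no edges between $R$ and $Y$. The set $R$ has size $r\ge2$ and has a dominating vertex, and $A=N(s)\cap Y$ is independent.
\begin{description}
\item[Type 1.] For some $t\ge1$, $Y$ is partitioned into an independent set $T$ of size $t$ and a set $U\supseteq A$ of size $r+t$. The set $T$ is complete to $U$, and $d(s)\ge r+t+1$. If $t=2$ then no edge inside $U$ meets $A$, and if $t\ge3$ then $U$ is independent.
\item[Type 2.] $|Y|=r+2$, $|A|=2$ and $d(s)=r+1$. The set $Y$ has a dominating vertex, and $A$ is complete to $Y\sm A$.
\item[Type 3.] $|Y|=r+3$, $A=\{x,y\}$ and $d(s)=r+2$. The vertices $x,y$ have no common neighbour in $Y$, and each of $Y-x$ and $Y-y$ has a dominating vertex.
\item[Type 4.] $G$ is bipartite with classes $T,U$, where $|U|=|T|+1$. For every $y\in U$, some vertex of $G-y$ is complete to the opposite class of $G-y$. Moreover, one of the following holds.
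\begin{enumerate}[(a)]
\item Each vertex of $T$ has at most one non-neighbour in $U$.
\item Some $x\in U$ has $d(x)\le2$, and $T\sm N(x)$ is complete to $U-x$.
\item Some $x\in U$ has $N(x)=\{s,s'\}$, where $d(s)\le3$ and $s'$ is complete to $U$. Each vertex of $U-x$ has at most one non-neighbour in $T-s$, and has none unless it is adjacent to $s$.
\end{enumerate}
\end{description}
\end{definition}

\begin{theorem}\label{ThmClass}
There is an $n_0$ such that a graph on at least $n_0$ vertices is exceptional if, and only if, it is of Type 1, 2, 3 or 4.
\end{theorem}

Some lower bound on the order is needed here, as we show in Section~\ref{SecConc}. Theorem~\ref{ThmConn} is proved in Section~\ref{SecConn}, and Theorem~\ref{ThmClass} in Sections~\ref{SecGen}--\ref{SecLong}.

\subsubsection*{An application: An Ore-type version of Lehel's Conjecture.}
It is natural to hope that the exceptions disappear when Dirac's condition is relaxed to Ore's. The following appears in~\cite{P}, where its suggestion is credited to Vieira.

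\begin{conjecture}[\cite{P}]\label{ConjOre}
Every graph $G$ has a cycle $C$ such that $d_{G\sm C}(u)+d_{G\sm C}(v)\le|G\sm C|-2$ for all edges $uv$ of $G\sm C$.
\end{conjecture}

\begin{theorem}\label{ThmOre}
Conjecture~\ref{ConjOre} has a counterexample of every odd order $n\ge7$. It holds for all sufficiently large graphs with no cut vertex.
\end{theorem}

\subsection*{Notation}
We identify paths and cycles with their vertex sets, and write $S+v$ and $S-v$ for adding and removing a vertex. We put $\Delta(\emptyset)=0$. No vertex is its own non-neighbour. A vertex $v\notin C$ is \emph{heavy for $C$} if $d_{G\sm C}(v)\ge\frac12(|G\sm C|-1)$. So a cycle is good exactly when it has no heavy vertex. We often use that $C$ is good if $G\sm C$ splits into two sets of equal size with no edges between them.

\section{A short counterexample}
Here we prove the first half of Theorem~\ref{ThmOre}, using a graph of Type 1. Let $m\ge2$. Take disjoint cliques $R$ and $Y$ of orders $m$ and $m+2$, and delete one edge $xy$ from $Y$. Add a vertex $s$ joined to $x$, $y$ and all of $R$. For each cycle $C$, with $h=|G\sm C|$, we give an edge of $G\sm C$ whose degree sum there is at least $h-1$.
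\begin{itemize}
\item If $C\subseteq R+s$, then $h\le2m+3$. An edge in $Y-x-y$ has degree sum $2m+2$.
\item If $C$ is one vertex of $Y$, then $h=2m+2$. An edge from $s$ to $R$ has degree sum at least $2m+1$.
\item If $C\subseteq Y$ and $|C|\ge2$, or if $C$ is $sx$ or $sy$, then $h\le2m+1$ and $G\sm C$ contains $K_{m+1}$.
\item Any other cycle avoids $R$ and has at least four vertices. Then $h\le2m-1$ and $G\sm C$ contains $K_m$.
\end{itemize}

\section{Partitioning highly connected graphs}\label{SecConn}
The upper bound uses Pokrovskiy's extremal cycle~\cite{P} and his version of the Chv\'atal--Erd\H os argument~\cite{CE}. We gain by counting more carefully what happens when vertices leave the cycle.

Let $f(C)$ be the total order of those components of $G\sm C$ which have a vertex of degree $\Delta(G\sm C)$. One cycle is \emph{better} than another if it has a lexicographically smaller triple $(\Delta(G\sm C),f(C),|C|)$. A cycle is \emph{optimal} if none is better.

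\begin{lemma}\label{LemOpt}
Let $C$ be optimal, let $H=G\sm C$, and suppose that $\Delta=\Delta(H)\ge3$. Let $R$ be a component of $H$ with a vertex of degree $\Delta$, and let $S$ be the set of vertices of $C$ with a neighbour in $R$. If $|S|\ge2$, then $S\ne V(C)$ and $|H|\ge|R|+|S|(\Delta-2)$.
\end{lemma}
\begin{proof}
For $v\in C$, let $M(v)$ be the union of the components of $H$ containing a neighbour of $v$. Call $v$ \emph{small} if $|M(v)|\le\Delta-3$. No vertex of $S$ is small. Call a set $X$ of small vertices \emph{harmless} if $\Delta(G[X])\le2$ and each vertex of $H$ has at most three neighbours in $X$.

Let $X$ be harmless and $x\in X$. In $G[H\cup X]$, the vertex $x$ has degree at most $(\Delta-3)+2$, and each vertex of $M(x)$ has degree at most $(|M(x)|-1)+3\le\Delta-1$. So all components of $G[H\cup X]$ meeting $X$ have maximum degree less than $\Delta$. Optimality now gives the following.
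\begin{equation}\label{EqHarmless}
\text{If $C\sm C'$ is harmless for a cycle $C'$, then $|C'|\ge|C|$ and $C'\cap R=\emptyset$.}
\end{equation}

Orient $C$. For $a\in S$, let $b(a)$ be the first vertex after $a$ which is not small, and let $X(a)$ be the path strictly between them. Suppose that two vertices of $X(a)$ are adjacent and at distance at least $2$ along it, or have a common neighbour in $H$ and are at distance at least $3$ along it. For a closest such pair, the set between them is harmless and can be bypassed to shorten $C$. This contradicts (\ref{EqHarmless}), so $X(a)$ is harmless. Hence $b(a)\notin S$, since otherwise we could replace $X(a)$ by a path in $R$.

Suppose that $M(b(a))$ meets $M(b(a'))$ for distinct $a,a'\in S$. Choose $x\in X(a)+b(a)$ and $x'\in X(a')+b(a')$ which are adjacent or satisfy $M(x)\cap M(x')\ne\emptyset$. Do this so as to minimise the set $X$ of vertices strictly between $a$ and $x$ or strictly between $a'$ and $x'$. By minimality the two parts of $X$ have no edge between them and no common neighbour in $H$, so $X$ is harmless. Now go from $a$ through $R$ to $a'$, backwards along $C$ to $x$, directly or through $H\sm R$ to $x'$, and forwards along $C$ to $a$. This cycle contradicts (\ref{EqHarmless}).

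Thus $R$ and the sets $M(b(a))$ are pairwise disjoint, and each $M(b(a))$ has at least $\Delta-2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmConn}]
Take an optimal cycle, with the notation of Lemma~\ref{LemOpt}. Inequality (\ref{EqConn}) says that $|H|\ge(\Delta+1)+k(\Delta-2)$, which is trivial for $\Delta\le2$. So let $\Delta\ge3$. We have $S\ne V(C)$: for $|C|\ge2$ this follows from the lemma, and for $|C|\le1$ we could otherwise improve $C$ by adding a vertex of $R$. Hence $S$ is a cutset, so $|S|\ge k$, and the lemma gives (\ref{EqConn}).

For sharpness, let $p\ge5k+3$ and $m=k+kp$. Form a graph on $m$ vertices from a clique of order $k$ joined completely to independent sets $Q_1,\dots,Q_k$ of size $p$. Take $k+1$ disjoint copies of it. Add vertices $s_1,\dots,s_k$, joining $s_i$ to every copy of $Q_i$. The resulting graph $G$ has $n=(k+1)m+k$ vertices. After deleting fewer than $k$ vertices, each copy is still connected, some $s_i$ survives, and each surviving $s_i$ has a neighbour in every copy. So $G$ is $k$-connected.

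Any cycle $C$ misses one of the copies, so $\Delta(G\sm C)\ge m-1$. If $|C|\ge4k$, then $|G\sm C|+2k-1\le(k+1)(m-1)$, as required. If $|C|<4k$, then $C$ misses some $s_i$, since these vertices are pairwise at distance $4$. In that case $\Delta(G\sm C)\ge(k+1)p-4k\ge m+3$, and $(k+1)(m+3)>n+2k-1$.
\end{proof}

\section{Partitioning general graphs}\label{SecGen}
In this section we deduce Theorem~\ref{ThmClass} from two lemmas.

Suppose that $V(G)$ is partitioned into $R$, $\{s\}$, $Y$, with no edges between $R$ and $Y$. We always write $r=|R|$, $j=|Y|-r$ and $A=N(s)\cap Y$, so $|G|=2r+j+1$. An \emph{$A$-path} is a path in $G[Y]$ with both ends in $A$, where we include the empty path and single vertices of $A$. The $A$-paths $P$ correspond to the cycles $P+s$ through $s$ which avoid $R$. By ``heavy for $P$'' we mean heavy for $P+s$.

\begin{lemma}\label{LemCut}
Let $G$ be exceptional, with a partition as above in which $r\ge1000$ and $j\ge1$. If some $A$-path $P_0$ has more than $j$ vertices, then $G$ is of Type 1, 2 or 3.
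\end{lemma}

\begin{lemma}\label{LemLong}
Let $G$ be a sufficiently large exceptional graph with a cycle $C_0$ missing at most $2001$ vertices. Then either $G$ is of Type 1, or $G$ is of Type 4 and has a cycle missing just one vertex.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmClass}]
Let $G$ be large and exceptional. Take an optimal cycle $C$, and define $H,\Delta,R,S$ as in Lemma~\ref{LemOpt}. Then $|H|\le2\Delta+1$. If $\Delta\le1000$, we apply Lemma~\ref{LemLong}. Otherwise $|H|<3\Delta-3$, so $|S|\le1$ by Lemma~\ref{LemOpt}. By optimality $C\ne\emptyset$. Choose $s\in C$ with $S\subseteq\{s\}$, and let $Y=V(G)\sm(R+s)$. Since $r>\Delta\ge|H\sm R|$, the $A$-path $C-s$ has more than $j$ vertices.

To apply Lemma~\ref{LemCut} it remains to check that $j\ge1$. If $j=0$ then $\{s\}$ is good, so suppose that $j<0$. If $s$ has a neighbour $x\in R$, then a heavy vertex for $\{s\}$ has degree at least $|Y|$ in $G-s$. It therefore lies in $R$, giving $\Delta\ge|Y|$, and so $sx$ is better than $C$. If $s$ has no neighbour in $R$, then a heavy vertex for $\emptyset$ similarly gives $\Delta>|Y|$, and any single vertex of $R$ is better than $C$.

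Conversely, let $G$ be of Type 1, 2 or 3. We find a heavy vertex for each cycle. By inspection, no $A$-path has exactly $j$ vertices. For an $A$-path with more than $j$ vertices, the dominating vertex of $R$ is heavy. For an $A$-path $P$ with fewer, it suffices to find a vertex of $Y\sm P$ with at most $\frac12(j-|P|-1)$ non-neighbours there. In Type 1, $P$ alternates between $U$ and $T$, and any vertex of $T\sm P$ works. In Types 2 and 3 we have $|P|\le1$, and one of the dominating vertices in the definition works. The vertex found for $P=\emptyset$ is also heavy for every cycle meeting $R$. Finally, a cycle $C\subseteq Y$ has at most $\lceil|C|/2\rceil$ vertices in $A$. This makes $s$ heavy, except in Type 2 when $C$ is a single vertex of $A$. In that case the other vertex of $A$ is heavy.

Let $G$ be large and of Type 4. A one-vertex cycle in $U$ has a heavy vertex by definition. For a one-vertex cycle in $T$, any other vertex of $T$ with at most one non-neighbour in $U$ is heavy. Every other cycle $C$ leaves $p$ vertices of $T$ and $p+1$ of $U$, for some $p$. Such a cycle is good if and only if
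\begin{equation}\label{EqBip}
\parbox{0.85\textwidth}{$p\ge1$, and within $G\sm C$ each vertex of $T$ has at least two non-neighbours in $U$ and each vertex of $U$ has a non-neighbour in $T$.}
\end{equation}
Suppose that (\ref{EqBip}) holds. This is impossible in case (a). In cases (b) and (c) it forces $p\le3$, so $C$ is long. In case (b), it also forces $T\sm C\subseteq N(x)$. Then $x\notin C$, as $d(x)\le2$, and $x$ violates (\ref{EqBip}). In case (c), the non-neighbours in $U$ of any vertex of $T-s$ lie in $N(s)$. If $s\in C$, then only one vertex of $N(s)$ can lie outside $C$, contrary to (\ref{EqBip}). If $s\notin C$, then $x\notin C$, and the other $p-1$ vertices of $T\sm C$ have distinct non-neighbours in $(N(s)-x)\sm C$. So $s$ has $p$ neighbours outside $C$, again contrary to (\ref{EqBip}).
\end{proof}

In Types 1--3 the vertex $s$ is a cut vertex. So the proof shows that a large graph with no cut vertex has a good cycle or a cycle missing one vertex. This gives the second half of Theorem~\ref{ThmOre}.

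\section{Graphs with a cut vertex}
Here we prove Lemma~\ref{LemCut}. The following facts are immediate from the definition of a heavy vertex.
\begin{enumerate}[(H1)]
\item No $A$-path has exactly $j$ vertices. If $P$ is an $A$-path with $|P|<j$, then a heavy vertex for $P$ lies in $Y$ and has at most $\frac12(j-|P|-1)$ non-neighbours in $Y\sm P$.
\item Let $v$ be heavy for a cycle $C\subseteq Y$ with $|C|<j$. Then $v\notin R$. If $v=s$, then $|A\sm C|\ge\frac12(j-|C|)$. If $v\in Y$, then $v$ has at most $\frac12(j-|C|)$ non-neighbours in $Y\sm C$, and at most $\frac12(j-|C|)-1$ if $v\notin A$.
\item If some $A$-path has $j+1$ vertices, then $R$ has a dominating vertex.
\end{enumerate}
The path $P_0$ shows that $|A|\ge2$, so $j\ge2$ by (H1). Call $v\in Y$ \emph{rich} if it has at most $j/2+20$ non-neighbours in $Y$. Two rich vertices have at least $r-42$ common neighbours in $Y$. The heavy vertices in $Y$ given by (H1) and (H2) are rich whenever the path or cycle has at most $40$ vertices.

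We will recognise Type 1 as follows.
\begin{equation}\label{EqType1}
\parbox{0.85\textwidth}{Suppose that $Y$ is partitioned into an independent set $T$ of size $t=j/2$ and a set $U\supseteq A$, that $T$ is complete to $U$, and that $d(s)\ge r+t+1$. Then $G$ is of Type 1.}
\end{equation}
Indeed $|A|\ge t+1$, and an alternating $A$-path through all of $T$ lets us apply (H3). Each edge forbidden in Type 1 would lie on an $A$-path with $j$ vertices.

\subsection*{The cases $j\le4$}
\textbf{Case $j=2$.} By (H1), $A$ is independent and $Y$ has a dominating vertex $v\notin A$. By (H3), $R$ has a dominating vertex. If $d(s)\ge r+2$, we use (\ref{EqType1}). Otherwise, for each $x\in A$, a heavy vertex for the cycle $\{x\}$ must lie in $A$ and dominate $Y-x$. So $|A|=2$ and $A$ is complete to $Y\sm A$. Only $s$ can be heavy for the cycle $\{v\}$, so $d(s)=r+1$. This is Type 2.

\textbf{Case $j=3$.} By (H1), no two vertices of $A$ have a common neighbour in $Y$, and for each $x\in A$ some $v_x$ dominates $Y-x$. If $|A|\ge3$, this forces $|A|=3$ and makes each $A-x$ an edge, which is impossible. So $A=\{x,y\}$. The path $P_0$ gives both $x$ and $y$ a neighbour in $Y\sm A$, so $v_x,v_y\notin A$. The $A$-path $xv_yv_xy$ lets us apply (H3). If $xy$ were an edge, it would be a good cycle. Now every vertex of $Y$ has degree at most $r+1$, so $s$ is heavy for the empty cycle and $d(s)=r+2$. This is Type 3.

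\textbf{Case $j=4$.} Below, $w$ denotes a new common neighbour of the two rich vertices in question.

First let $A=\{x,y\}$. By (H2), a heavy vertex $v$ for the cycle $\{x\}$ either is $y$ or dominates $Y-x$. In the second case, write $P_0=xx'\dots y'y$. Then $xx'vy$ (if $v\ne x'$) or $xx'y'y$ (if $v=x'$) contradicts (H1). So $y$ is rich, and likewise so is $x$. The vertex $z$ which dominates $Y\sm\{x,w,y\}$ is rich. By (H1), no rich vertex outside $A$ has a neighbour in $A$. Therefore a heavy vertex for the empty path, having at most one non-neighbour in $Y$, lies in $A$ and misses only $z$. So $xy$ is an edge, and the triangle $xyw$ is good, a contradiction.

Thus $|A|\ge3$. By (H1), if $z\in A$ is rich then no other rich vertex has a neighbour in $A-z$. Suppose that there is such a $z$. A heavy vertex $z'$ for the path $z$ has at most one non-neighbour in $Y-z$, so $A=\{z,z',u\}$ for some $u$. The vertex dominating $Y\sm\{z,w,z'\}$ cannot be adjacent to $u$, so it is $u$. Now all of $A$ is rich, and so no rich vertex has a neighbour in $A$. This contradicts (H1) for the empty path.

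So $A$ has no rich vertex. Let $v$ be heavy for the empty path. It has at most one non-neighbour in $Y$. For any two neighbours $x,y\in A$ of $v$, some $v'$ dominates $Y\sm\{x,v,y\}$. This $v'$ is adjacent to a third vertex $u\in A$. Since $xvv'u$ is not a path, $v'$ is the unique non-neighbour of $v$. Varying $x,y$, we see that $T=\{v,v'\}$ is complete to $U=Y\sm T$. By (H1), no edge inside $U$ meets $A$. So no vertex dominates $Y-x$, and by (H2) only $s$ can be heavy for the cycle $\{x\}$. Hence $d(s)\ge r+3$, and (\ref{EqType1}) applies.

\subsection*{The case $j\ge5$}
A \emph{link} is a path $Q$ in $G[Y+s]$ with $s$ as an inner vertex. Its \emph{size} is $q=|Q|-1$. We write $i=j-q$ and $Y'=Y\sm Q$, so that $|Y'|=r+i$. The \emph{defect} of an end of $Q$ is the amount by which its number of non-neighbours in $Y'$ exceeds $i/2$, or zero if it does not. A link is a \emph{frame} if $i\ge1$ and the two defects sum to at most $100$. In that case the set $K$ of common neighbours of the ends in $Y'$ has $|K|\ge r-100$.

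The next proof grows a path by repeatedly attaching a vertex of high degree, an idea from~\cite[Section 2]{P}.

\begin{claim}\label{ClFrame}
For every frame, $i$ is even and $Y'$ has a partition into $T'$ and $U'$ as follows. The set $T'$ is independent, has size $i/2$, is complete to $U'$, and contains no neighbour of either end. If $i\ge4$, no edge inside $U'$ meets $K$.
\end{claim}
\begin{proof}
Let $a,b$ be the ends, where $a$ has the larger defect. A path in $Y'$ from $N(a)$ to $N(b)$ closes $Q$ into a cycle through $s$. By (H1), no such path has exactly $i$ vertices, so $i\ge2$. Also, for each $w\in K$ some $z\in Y'-w$ has at most $i/2-1$ non-neighbours in $Y'-w$. We use induction on $i$.

If $i=2$, then each such $z$ has a neighbour in $K$, and so is adjacent to neither $a$ nor $b$. Since $|Y'\sm K|\le102$, the same $z$ works for two choices of $w$. It then dominates $Y'$, and we take $T'=\{z\}$.

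For $i\ge3$, fix $w$ and $z$. There are at least two common neighbours $u\in Y'-w$ of $z$ and $a$. For each of them $zua\dots b$ is a frame, with defects at most $1$ and $51$. By induction $i$ is even, and we obtain a set $T''$ of size $i/2-1$ with no neighbour of $z$ or $b$. In particular $w\notin T''$, so $T''$ is exactly the set of non-neighbours of $z$ in $Y'-w$, whichever $u$ was used. Put $T'=T''+z$ and $U'=Y'\sm T'$. Then $T'$ is independent and is complete to $U'$, except possibly for the pair $zw$.

If a vertex of $T'$ were adjacent to $a$ or $b$, it would start an alternating path on $i$ vertices ending in $K$. If $u_1u_2$ were an edge of $U'$ with $u_1\in K$, we could continue it alternately through $T''$ to a path on $i$ vertices ending in $K$. Neither is possible. Finally, take an alternating path on $i-1$ vertices through all of $T''$, with ends in $K$, avoiding $z$ and $w$. By (H1), the rest of $Y'$ has a dominating vertex. As $w$ has no neighbour in $U'$, this vertex is $z$. So $zw$ is an edge.
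\end{proof}

A link with rich ends and $q\le\min(j-1,42)$ is a frame, which we call a \emph{rich frame}. For a rich frame:
\begin{enumerate}[(F1)]
\item All vertices of $T'$ are rich. If $i\ge4$, they are the only rich vertices of $Y'$.
\item No rich vertex of $Y'$ is adjacent to an end.
\end{enumerate}
Indeed, a vertex of $T'$ has at most $i/2-1+q$ non-neighbours in $Y$. For $i\ge4$, a vertex of $U'$ has at most $100$ neighbours in $U'$, because $|U'\sm K|\le100$. For $i=2$, a rich vertex of $Y'$ has a neighbour in $K$, so (F2) follows from (H1).

Whenever there is a link with rich ends, let $Q$ be a shortest one. Denote its ends by $a,b$ and their neighbours on $Q$ by $a^+,b^+$. Let $Q_a,Q_b$ be the two paths forming $Q-s$, with $q_a,q_b$ vertices. Minimality gives:
\begin{enumerate}[(M1)]
\item The paths $Q_a+s$ and $Q_b+s$ are induced, and no inner vertex of $Q$ is rich.
\item A rich vertex outside $Q$ has no neighbour in $Q_a+s$ other than $a,a^+$, and none in $Q_b+s$ other than $b,b^+$.
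\item One of $a,b$ has at most two neighbours in $Q\sm\{a,b,s\}$.
\end{enumerate}
For (M3), note that an edge from $a$ to $Q_b\sm\{b,b^+\}$ and an edge from $b$ to $Q_a-a$ would together give a shorter link.

\begin{claim}
The link $Q$ exists, and $q<j$.
\end{claim}
\begin{proof}
Suppose that some $x\in A$ is rich, and let $v$ be heavy for the path $x$. It has at most $j/2-1$ non-neighbours in $Y-x$. So it lies on, or has a neighbour on, $P_0-x$, and hence there is a path in $Y-x$ from $A-x$ to $v$. A shortest one has at most $j/2+1$ vertices, giving a link of size at most $j/2+2<j$.

So assume that $A$ has no rich vertex. We may also assume that no two distinct rich vertices have distinct neighbours in $A$, since this gives a link of size $4$.

Suppose that $|A|\le j/2-1$, so $j\ge6$. By (H2), for each $y\in Y$ there is a rich $v_y\ne y$ with at most $(j-3)/2$ non-neighbours in $Y-y$. Each $v_y$ lies on $P_0$ or has two neighbours on it. So $s$ and two rich vertices lie in a $2$-connected subgraph of $G[Y+s]$, and $Q$ exists. By (M1)--(M3), one of $v_a,v_b$ has at least $q-4$ non-neighbours in $Q\sm\{a,b,s\}$. Hence $q\le(j+5)/2<j$.

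Suppose that $|A|=(j-1)/2$. The path $P_0$ has an edge $xx'$ with $x\in A$ and $x'\notin A$. By (H2), a heavy vertex $v$ for the cycle $xx'$ is rich and has a neighbour $y\in A-x$. Likewise a heavy vertex for $yv$ is rich and has a neighbour in $A-y$. This contradicts our assumption.

Finally, suppose that $|A|\ge j/2$. For each $x\in A$, some rich vertex has a neighbour in $A-x$. This follows from (H1) for the path $x$ if $|A|>j/2$, and from (H2) for the cycle $\{x\}$ if $|A|=j/2$. By our assumption, a single rich vertex $v$ has two neighbours $x,y\in A$, and a heavy vertex $v'$ for the path $xvy$ has no neighbour in $A$. By (H1) this forces $|A|=j/2$, and $v'$ dominates $Y\sm(A+v)$. The path $P_0$ has an edge $uw$ with $u\in A$ and $w\notin A+v$. Taking $x\ne u$ by symmetry, $vxsuwv'$ is a link of size $5<j$.
\end{proof}

\begin{claim}
We have $q\le40$, so $Q$ is a rich frame.
\end{claim}
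\begin{proof}
Suppose that $q>40$. By (M3) we may assume that $b$ has at least $q-4$ non-neighbours in $Q-s$. If $|A|\ge j/2-2$, then $b$, being rich, has a neighbour in $A\sm Q$. Minimality gives $q_b\le2$. Then $a$ also has at least $q-4$ non-neighbours in $Q-s$, and in the same way $q_a\le2$, which is absurd.

So $|A|<j/2-2$. By (H2), a heavy vertex $z$ for a $4$-cycle in $Y$ through $a$ and $b$ has at most $j/2+2$ non-neighbours in $Y$. By (M1) and (M2), it lies outside $Q$ and has at least $q-4$ non-neighbours in $Q-s$. In particular $q\le j/2+6$. Take a common neighbour $u\in Y'$ of $z$ and $a$. The link $Q^*=zua\dots b$ has $i^*=j-q-2\ge1$. In $Y\sm Q^*$, the vertex $b$ has at most $j/2+24-q\le i^*/2+5$ non-neighbours, and $z$ has at most $j/2+6-q<i^*/2$. So $Q^*$ is a frame contradicting Claim~\ref{ClFrame}.
\end{proof}

Fix $T',U',K$ for $Q$. Since $i\ge2$, we have $j\ge q+2$.

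\begin{claim}
We have $|A|\ge3$.
\end{claim}
\begin{proof}
Suppose that $|A|=2$, so $A\subseteq Q$. Put $m=r+i/2$ and take $w\in K$. Every rich vertex has at most $m$ neighbours in $Y'$, and at most $m-1$ in $Y'-w$. By (F2) and (M2), a rich vertex of $Y'$ has no neighbours on $Q$ except possibly $a^+,b^+$, and is not adjacent to $s$. A heavy vertex for a cycle $C\subseteq Y$ with $|C|\le3$ is rich or is $s$, and has degree at least $m+\frac12(q-|C|)$ in $G\sm C$. We find a good cycle in each case.

First suppose that $ab$ is an edge. Then rich vertices of $Y'$ have no neighbours on $Q$. Indeed, such a vertex could replace an end of $Q$, and the replaced end would violate (F2). If $q=2$, the triangle $abw$ is therefore good. If $q\ge3$, only $s$ can be heavy for $ab$, and (H2) gives $|A\sm\{a,b\}|\ge j/2-1\ge q/2$. This forces $j=6$ and $Q=axsyb$. Only $b$ can be heavy for $\{a\}$, and this requires $bx$ to be an edge. But then the triangle $abx$ is good.

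Now suppose that $ab$ is not an edge, with $q_a\le q_b$. By (M1), $a$ has at most $q_b$ neighbours on $Q$, and $b$ has at most $q_a$. A rich vertex of $Y'$ has at most $\min(q_a-1,1)+\min(q_b-1,1)$. If $q_a=q_b$, all these numbers are at most $q/2$, and $j\ge6$ by parity. So $\{w\}$ is good. If $q_a<q_b$, the last two numbers are less than $q/2$, and also $|A-a|<q/2\le j/2-1$. So $aw$ is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemCut} for $j\ge5$]
Take $u\in A\sm Q$ and $z\in T'$. Suppose that $A$ has a rich vertex. By (M1) and (M2) we may assume that $q_a=1$. If $u$ is not rich, then $u\in U'$ and $zus\dots b$ is a rich frame of size $q+1$, contradicting the parity in Claim~\ref{ClFrame}. So $u$ is rich, $Q=asb$, and $i\ge4$. Applying (F2) to $asu$ shows that $ab$ is not an edge. The rich vertices thus form an independent set $T'+a+b$ of size $j/2+1$. This contradicts (H1) for the empty path.

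So $A$ has no rich vertex. Then $uz$ is an edge, and minimality gives $Q=axsyb$. Apply (F2) to the rich frame $zusyb$. It shows that $ab$ is not an edge and that $U'$ has no rich vertex. So the rich vertices form an independent set $T=T'+a+b$ of size $t=j/2\ge3$. Let $U=Y\sm T$. By (H2), only $s$ can be heavy for the cycle $\{x\}$. Hence $d(s)\ge r+t+1$ and $|A|\ge4$.

In any rich frame of size $4$, the remaining $t-2$ vertices of $T$ form the set given by Claim~\ref{ClFrame}. They are therefore complete to the part of $U$ outside that frame. Using $Q$, $zusyb$ and $axsuz$, we see that each vertex of $T$ has at least two neighbours in $A$. A heavy vertex $v$ for the empty path lies in $T$, and is complete to $U$ by (H1). Given $v'\in T-v$ and $u'\in U$, we can thus use $v$ and a third vertex of $T$ as the ends of a rich frame of size $4$ avoiding $v'$ and $u'$. So $v'u'$ is an edge, and (\ref{EqType1}) applies.
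\end{proof}

\section{Graphs with a long cycle}\label{SecLong}
Here we prove Lemma~\ref{LemLong}. Suppose that it fails. Asymptotic notation refers to a sequence of counterexamples $G$ whose order $n$ tends to infinity. We first show that $G$ is close to a balanced complete bipartite graph, and then determine it exactly.

\subsection*{Flexible subgraphs and parity}
Put $c=1/2000$. A bipartite graph $\Gamma$ with classes $T_0,U_0$ of size $m$ is \emph{flexible} if the following holds for every set $Z$ of at most $cm$ vertices. Any $x\in T_0\sm Z$ and $y\in U_0\sm Z$ are joined in $\Gamma\sm Z$ by a path of length at most $3$, and also by a Hamilton path of $\Gamma\sm Z$ if $|Z\cap T_0|=|Z\cap U_0|$. Using such a subgraph to absorb leftover vertices is in the spirit of~\cite{EGP,Haxell}.

Recall that $\Gamma$ is \emph{$(\eta,d)$-super-regular} if its minimum degree exceeds $dm$ and any two subsets of opposite classes, each larger than $\eta m$, have density greater than $d$. We use two standard facts.
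\begin{itemize}
\item (Regularity Lemma, see~\cite{KS}.) For each $\eta>0$ there is a $\delta>0$ such that every large $n$-vertex graph with at least $n^2/200$ edges has an $(\eta,2c)$-super-regular subgraph with $m\ge\delta n$.
\item (Blow-up Lemma~\cite{KSS}, see also~\cite{Haxell}.) For each $d>0$ there is an $\eta>0$ such that, in every large $(\eta,d)$-super-regular graph, any two vertices in opposite classes are the ends of a Hamilton path.
\end{itemize}
Deleting at most $cm$ vertices, equally from both classes, leaves an $(\eta,2c)$-super-regular graph $(2\eta,c)$-super-regular. So for small $\eta$, large $(\eta,2c)$-super-regular graphs are flexible. Hence there is an absolute $\delta>0$ such that $n^2/200$ edges force a flexible subgraph with $m\ge\delta n$. Also, minimum degree $m-o(m)$ implies flexibility.

Let $\Gamma\subseteq G$ be flexible. An \emph{ear} is a path of $G$ with at least one edge which meets $V(\Gamma)$ exactly in its ends. For a family $F$ of disjoint ears, let $d(F)$ be the number with both ends in $T_0$ minus the number with both ends in $U_0$.

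\begin{lemma}\label{LemEars}
Let $F$ be a family of at most $cm/100$ disjoint ears. Let $I$ be a set of at most $cm/2$ vertices of $\Gamma\sm F$ with $|I\cap U_0|-|I\cap T_0|=d(F)$. Then $G$ has a cycle with vertex set $(\Gamma\cup F)\sm I$.
\end{lemma}
\begin{proof}
If $F$ is empty, add an edge of $\Gamma\sm I$ to it. Join the ears into one path, using paths of length at most $4$ in $\Gamma\sm I$. Extend it by an edge, if necessary, so that its ends are in opposite classes. The unused part of $\Gamma\sm I$ is balanced, and flexibility closes the cycle.
\end{proof}

\begin{lemma}\label{LemParity}
Let $F$ be a family of at most $cm/1000$ disjoint ears, and suppose that $X=V(G)\sm(\Gamma\cup F)$ has at most $cm/1000$ vertices. Then $|X|+d(F)$ is odd.
\end{lemma}
\begin{proof}
Suppose that it is even. While some vertex of $X$ has two neighbours in the same class of $\Gamma\sm F$, add the corresponding ear to $F$. This preserves the parity. At the end, all but $cm/100$ vertices of $\Gamma$ are outside $F$ and have no neighbour in $X$. Call these vertices \emph{fresh}. By symmetry assume that $d=d(F)\ge0$.

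If $d\le|X|$, then Lemma~\ref{LemEars} with a set $I$ of $|X|$ fresh vertices gives a good cycle. So $d\ge|X|+2$. If the fresh vertices of $U_0$ span $d-|X|$ disjoint edges, add these as ears to return to the previous case. Otherwise they contain an independent set $I$ of size $d$, and Lemma~\ref{LemEars} again gives a good cycle.
\end{proof}

\subsection*{Vertices of high degree}
We will use that among any three vertices of degree at least $0.4n$, some two have at least $n/15$ common neighbours.

\begin{lemma}\label{LemHigh}
$G$ has at least $n^{1/3}$ vertices of degree at least $n/2-o(n)$.
\end{lemma}
\begin{proof}
Let $d_1\ge d_2\ge\dots$ be the degrees, so $d_1\ge(n-1)/2$. Suppose that $t\le n^{1/3}$ and $d_t\ge0.4n$, and let $D$ consist of the first $t$ vertices. We find a cycle through $D$ which misses at least $\min(2d_t,n)-O(t)$ vertices. Its heavy vertex shows that $d_{t+1}\ge\min(d_t,n/2)-O(t)$, and the lemma follows by induction.

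Form $G^*$ by adding an edge between any two non-adjacent vertices of $D$ with at least $10t$ common neighbours. If $G^*[D]$ has a spanning cycle, replace its added edges by paths of length two, and we are done. Otherwise, as $G^*[D]$ has independence number at most $2$, the Chv\'atal--Erd\H os Theorem~\cite{CE} shows that it is not $2$-connected. (That theorem says that a $k$-connected graph with independence number at most $k$ is Hamiltonian.) It follows that $D$ splits into two nonempty cliques $D_1,D_2$ of $G^*$.

Because of $C_0$, the set $D$ lies in a $2$-connected subgraph. So $G^*$ has two $D_1$--$D_2$ paths, $P$ from $a$ to $a'$ and $Q$ from $b$ to $b'$, which are disjoint except that they share an end in $D_i$ when $|D_i|=1$. Choose them with least total length, and let $Z$ be the set of their inner vertices. Both paths are induced. We may assume that $P$ has an inner vertex.

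Call a vertex of $D$ \emph{clean} if it has at most two neighbours in $Z$. By minimality, all vertices of $D$ other than the ends are clean. If $a$ is not clean, it has two neighbours inside $Q$. Then $b$ has none inside $P$, since otherwise exchanging $a$ and $b$ would shorten the paths. So at most one vertex of $D_1$ is not clean, and likewise for $D_2$. Also, if $Q$ is a single edge, then $b,b'$ have at most two common neighbours in $Z$, since three would give shorter paths from $a$ to $b'$ and from $b$ to $a'$. Hence the cycle of $G^*$ with vertex set $D\cup Z$, formed from $P$, $Q$ and the two cliques, can be turned into a cycle of $G$ using at most $t$ further vertices.

It remains to find two clean vertices which are non-adjacent in $G^*$, because their neighbourhoods then contain $2d_t-O(t)$ vertices off this cycle. We use $a,a'$ if both are clean. Otherwise, say $a$ is not clean, so that $Q$ has inner vertices and $b$ is clean. We use $b,b'$ if $b'$ is clean, and $b,a'$ if not. The last pair is non-adjacent, since the edge $ba'$ and a path from $a$ along $Q$ to $b'$ would contradict minimality.
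\end{proof}

\subsection*{The approximate structure}
\begin{lemma}\label{LemStab}
$G$ has disjoint independent sets $T,U$ of size $n/2-o(n)$ with $n^2/4-o(n^2)$ edges between them.
\end{lemma}
\begin{proof}
Fix $\eps>0$, small in terms of $c$ and $\delta$. Put $\ell=\lceil4/\eps\rceil$ and $k=2\lceil50/\eps^2\rceil$. Call a vertex \emph{big} if its degree is at least $\eps n$. A \emph{port} is a subpath of $C_0$ of length between $1$ and $\ell$. It \emph{serves} the vertices adjacent to both of its ends.

There are at most $\ell n$ ports. Looking at consecutive neighbours on $C_0$, we see that each big vertex is served by at least $\eps n/2$ of them. Given $O(\log n)$ ports, $k$ random ports are disjoint from these and from each other, and all serve a given big vertex, with probability at least $(\eps/3\ell)^k$. So we can greedily choose $O(\log n)$ groups of $k$ ports, all pairwise disjoint, such that each big vertex is served by every port of some group. Fix one such group as the \emph{colour} of that vertex.

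Let $J$ be a shortest cycle containing all the chosen ports as subpaths, and let $G'=G\sm J$. Between its ports, $J$ has $O(\log n)$ segments, each an induced path. A vertex of $G'$ has at most three neighbours on each segment, and so $O(\log n)$ neighbours on $J$. No segment has nine vertices of degree at least $0.4n$. Otherwise two of them, at distance at least $3$ along it, would have $n/15$ common neighbours. One common neighbour in $G'$ would let us shorten $J$. So would two common neighbours on another segment, by means of a pair of crossing chords. Thus, by Lemma~\ref{LemHigh}, $G'$ contains $n^{1/3}-O(\log n)$ vertices of degree at least $n/2-o(n)$. In particular $|G'|\ge n/2-o(n)$.

Call a family $F$ of disjoint paths in $G'$ \emph{admissible} if the ends of each path are big and have the same colour, and there are at most $k/2$ paths of each colour. We can insert these paths into $J$ in place of the interiors of ports, losing $O(\log n)$ vertices of $J$. Write $W=V(G')\sm F$. Call a vertex of $W$ \emph{nearly heavy} if it has at least $|W|/2-\eps n$ neighbours in $W$.

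We also use the following \emph{joining} procedure. Let $D$ be a set of at most $\eps n/5$ vertices, each with at least $\eps n$ neighbours in a set $W^*$. Start with the vertices of $D$ as one-vertex paths. Whenever more than $2/\eps$ paths have the same colour, two of them can be joined end to end through an unused vertex of $W^*\sm D$. This is because each end has more than $\eps n/2$ unused neighbours there.

\begin{claim}\label{ClMany}
If $F$ is admissible and $|W|\ge10\eps n$, then more than $\eps n/10$ vertices are nearly heavy.
\end{claim}
\begin{proof}
Suppose not. Make a list consisting of the paths of $F$ and the nearly heavy vertices. Initially all ports are closed. While some colour has more list entries than open ports, and still has a closed port, open that port. Add to the list those of its inner vertices which have at least $\eps n$ neighbours in $W$.

At the end, each colour either has exactly as many entries as open ports, or has $k$ open ports and more than $k$ entries. In the second case, join entries not belonging to $F$ through vertices of $W$ until exactly $k$ entries remain. This is possible since $k/2\ge2/\eps$. Replace the interiors of the open ports by the entries. The resulting cycle misses at least $|W|-\eps n/5-O(\log n)$ vertices, and these induce a graph of maximum degree at most $|W|/2-\eps n+O(\log n)$. So it is good, a contradiction.
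\end{proof}

When $|W|\ge10\eps n$, we can therefore perform a \emph{round}: choose $\lceil\eps n/20\rceil$ nearly heavy vertices, join them through $W$ into at most $2/\eps$ paths of each colour, and add these paths to $F$. The rounds can avoid any prescribed $o(n)$ vertices. There can be at most $20/\eps$ rounds, so $F$ stays admissible if it starts with at most two paths. Running rounds from $F=\emptyset$ until $|W|<n/4$, we find at least $n/9$ vertices of degree at least $n/9$ in $G'$. So $e(G')\ge n^2/162$.

\begin{claim}\label{ClSwitch}
Two big vertices of the same colour are not joined in $G'$ both by a path $P_1$ of length $2$ and by a path $P_2$ of length $3$ or $5$.
\end{claim}
\begin{proof}
Suppose that they are. Take a flexible $\Gamma\subseteq G'\sm(P_1\cup P_2)$ with $m\ge\delta n$. Its vertices are big, so two vertices of $T_0$ have the same colour. By flexibility they are the ends of a path $P$ covering all of $\Gamma$ except one vertex $y\in U_0$. Start with $F=\{P,P_1\}$, and run rounds avoiding $P_2+y$ until $|W|<10\eps n$. Inserting $F$ into $J$ gives a cycle missing at most $11\eps n$ vertices. Replacing $P_1$ by $P_2$ gives a second such cycle. Each consists of $P$ and one ear with both ends in $T_0$. By Lemma~\ref{LemParity}, each misses an odd number of vertices. But their lengths have different parity.
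\end{proof}

By Ramsey's Theorem, $G'$ has a set $D$ of vertices of one colour and of degree at least $n/2-o(n)$, any two having at least $n/15$ common neighbours, with $|D|\to\infty$ and $|D|=o(n)$. Let $U$ be the set of vertices of $G'\sm D$ with at least two neighbours in $D$. Counting edges at $D$ gives $|U|\ge n/2-o(n)$. Let $T$ be the set of vertices of $G'\sm(D\cup U)$ with at least two neighbours in $U$. By Claim~\ref{ClSwitch}, both $U$ and $T$ are independent.

Run rounds until $|W|<10\eps n$. Then at least $n-20\eps n-o(n)$ edges of $F$ go from $U$ to its complement, which has at most $n/2+o(n)$ vertices. Hence $|T|\ge n/2-20\eps n-o(n)$, and in particular $|J|\le21\eps n$. As $\eps$ was arbitrary, $G$ has disjoint independent sets of size $n/2-o(n)$. From now on $T,U$ denote these sets.

Suppose that, for some fixed $\gamma>0$ and along a subsequence, there are $\gamma n^2$ non-adjacent pairs between $T$ and $U$. Use the construction above with $\eps$ much smaller than $\gamma^2$. At least $\gamma n^2/2$ of the pairs lie in $G'$. By repeated deletion we find subsets of $T\cap G'$ and $U\cap G'$ in which each vertex has at least $\gamma n/2$ non-neighbours in the other subset. Shrinking the larger one at random, we obtain subsets of equal size with at least $\gamma^2n/5$ non-neighbours per vertex. Let $W'$ be their union.

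Run rounds from $F=\emptyset$, choosing the nearly heavy vertices in $T\cup U$. Since $J\cup F$ consists of a cycle and $O(\log n)$ paths, $|W\cap T|$ and $|W\cap U|$ always differ by $o(n)$. So a nearly heavy vertex of $T\cup U$ has at most $\eps n+o(n)$ non-neighbours in the opposite part of $W$. In particular, it is outside $W'$ as long as at most $10\eps n$ vertices of $W'$ have been used. While $|W\sm W'|\ge10\eps n$, it also has at least $3\eps n$ neighbours in $W\sm W'$, and we do all the joining there. After that, fewer than $10\eps n$ further vertices of $W\sm W'$ can be chosen, so joining them uses fewer than $10\eps n$ vertices of $W'$. Thus $|W|\ge10\eps n$ holds forever and the rounds never stop, a contradiction.
\end{proof}

\subsection*{The exact structure}
By Lemma~\ref{LemStab}, $G$ has an induced bipartite subgraph $\Gamma$ with classes of size $m=n/2-o(n)$ and minimum degree $m-o(n)$. It is flexible. Lemma~\ref{LemParity}, applied to one edge of $\Gamma$, shows that $n$ is odd. Applied to any single ear, it then shows that the ear has even length exactly when its ends are in the same class.

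It follows that the block $B$ of $G$ containing $\Gamma$ is bipartite. Indeed, a cycle with two or more vertices in $\Gamma$ is a union of ears, and so is even. Any other odd cycle in $B$, together with two disjoint paths from it to $\Gamma$, would give two ears with the same ends and different parities. Let $T,U$ now be the classes of $B$, with $\beta=|U|-|T|\ge0$. Let $R=V(G)\sm B$ and $r=|R|$. Then $\beta+r$ is odd.

Let $F_0$ be a maximal family of disjoint ears, each with exactly one inner vertex. Call a vertex outside $\Gamma$ \emph{low} if it has at most $20$ neighbours in $\Gamma\sm F_0$. The set $L$ of low vertices contains $R$ and every vertex outside $\Gamma\cup F_0$. It has only $o(n)$ neighbours in $\Gamma$. A \emph{bridge} is a path whose inner vertices are low and whose ends are not. We also allow the empty bridge. As $B$ is $2$-connected, every low vertex of $B$ lies on a bridge.

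\begin{claim}\label{ClLeave}
Let $P$ be a bridge, and let $Z$ be a set of at most three vertices outside $P\cup L$. Put $X=(L\sm P)\cup Z$. Suppose that $p,p'=o(n)$ are non-negative integers with $|X\cap U|+p'-|X\cap T|-p=\beta$. Then some cycle misses exactly $X$, $p$ further vertices of $T$ and $p'$ further vertices of $U$, where the further vertices have no neighbours in $L$.
\end{claim}
\begin{proof}
Take the ears of $F_0$ whose inner vertex is not low, and discard those which meet $Z$ or $P$. There are at most five of these. Using $\Gamma\sm F_0$, extend $P$ to an ear and give a new ear to each displaced inner vertex not in $Z\cup P$. We can keep all the ears disjoint from each other and from $Z$. Now apply Lemma~\ref{LemEars}, with $I$ consisting of $Z\cap\Gamma$ and the further vertices. Since $B$ is bipartite, its balance condition is the equation in the claim.
\end{proof}

\begin{claim}\label{ClLow}
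Let $P$ be a bridge and $X=L\sm P$. Then $X$ is empty or has a dominating vertex. Moreover, $2|X\cap U|=\beta+1-r$ or $2|X\cap T|=1-\beta-r$.
\end{claim}
\begin{proof}
Put $d=\beta-|X\cap U|+|X\cap T|$, so that $|X|+d$ is odd. We use Claim~\ref{ClLeave} with $Z=\emptyset$ and $p'-p=d$. If $|d|\le|X|-3$, then taking $p+p'=|X|+1$ gives a good cycle, as $p,p'\le|X|-1$. Otherwise take $p+p'=|d|$, so that the further vertices are isolated in what is left. The resulting cycle is good unless either $X=\emptyset$ and $|d|=1$, or $|d|=|X|-1$ and $X$ has a dominating vertex. Substituting $|X|=r+|X\cap U|+|X\cap T|$ gives the two equations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemLong}]
\textbf{Case 1: $\beta+r\ge3$.} The first equation of Claim~\ref{ClLow} holds for every bridge. So no bridge contains a low vertex of $U$, and hence $L\cap U=\emptyset$ and $\beta=r-1\ge1$. The set $L$ has a dominating vertex, and each vertex of $R$ has at most one neighbour in $B$. So $L\cap T$ has at most one vertex, and this has a neighbour in $R$. Covering it by a bridge shows that $R$ has a dominating vertex. Being connected, $R$ has at most one neighbour in $B$.

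We have $n=2|U|+1$. For each $y\in U$, a heavy vertex for $\{y\}$ has degree at least $|U|$ in $G-y$. Only a neighbour $s\in B$ of $R$ can achieve this. As $y$ is arbitrary, $s\in T$ and $d(s)\ge|U|+1$. So $s$ is not low, and $L=R$. Suppose that $w\in T-s$ and $u\in U$ are non-adjacent. Claim~\ref{ClLeave} gives a cycle missing exactly $R+w+u$ and $r-1$ further vertices of $U$. What is left has $2r+1$ vertices and maximum degree $r-1$, so this cycle is good. Hence $T-s$ is complete to $U$, and $G$ is of Type 1 with $t=|T|-1$.

\textbf{Case 2: $\beta+r=1$.} If $r=1$, then the vertex of $R$ has degree at most $1$. We name the classes so that it has no neighbour in $U$, and add it to $U$. In either case $G$ is now bipartite with $|U|=|T|+1$, and the two claims hold with $\beta=1$ and $r=0$. By Claim~\ref{ClLow}, each set $L\sm P$ is empty or consists of one vertex of $U$ and some of its neighbours. So $L$ is empty, or $L=L_T+x$ with $x\in U$ and $L_T\subseteq N(x)$. Every bridge through $x$ contains $L_T$. It follows that $|L_T|\le2$, and that some bridge has $L\sm P\subseteq\{x\}$. Thus $G$ has a cycle missing just one vertex.

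We show that $G$ is of Type 4. The condition on $G-y$ says just that $\{y\}$ has a heavy vertex. We test the cycles from Claim~\ref{ClLeave} using (\ref{EqBip}).

Suppose that (a) fails, so some $w\in T$ has non-neighbours $u,u'\in U$. No cycle misses exactly $\{w,u,u'\}$, so $x$ exists. Suppose that $d(x)\ge3$, in which case $G=B$. If $L_T=\emptyset$, we can miss exactly $\{w,u,u'\}$ after all, covering $x$ by a bridge which avoids $w$ unless $x\in\{u,u'\}$. If $L_T\ne\emptyset$, there is a bridge through $x$ omitting a vertex of $L_T$. Indeed, use two non-low neighbours of $x$ if $|L_T|=1$, and use one such neighbour and one vertex of $L_T$ if $|L_T|=2$. Both outcomes are contradictions, so $d(x)\le2$.

Suppose that (b) fails too, and take any non-adjacent $w\in T\sm N(x)$ and $u\in U-x$. Some cycle misses exactly $L+w+u$ and $|L_T|$ further vertices of $U$. It is good unless $L_T=\{s\}$ and $su$ is an edge. If $d(s)\ge4$, a bridge through $s$ avoiding $x$ and $u$ lets us miss exactly $\{w,x,u\}$, which is good. So $d(s)\le3$. If $u$ has a second non-neighbour $w'\in T\sm N(x)$, then missing $\{s,x,w,w',u\}$ and two further vertices of $U$ is good. So $u$ has only one non-neighbour in $T\sm N(x)$.

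Finally, at most one vertex of $U$ is complete to $T$, since such a vertex lies in $N(s)\sm\{x,u\}$. If there is one, call it $y$. A heavy vertex $s'$ for $\{y\}$ then lies in $T$ and is complete to $U$. If there is none, then for every $y\in U-x$ a heavy vertex for $\{y\}$ must be the second neighbour $s'$ of $x$, which is again complete to $U$. So (c) holds.
\end{proof}

\section{Concluding remarks}\label{SecConc}
\subsubsection*{Small exceptional graphs}
Our proof of Theorem~\ref{ThmClass} uses the Regularity Lemma and gives no useful value of $n_0$. The theorem is false without a bound on the order. To see this, take non-adjacent vertices $s_1,s_2$, join them by a path with three inner vertices, and join both completely to two further disjoint edges. This graph on $9$ vertices is $2$-connected and not bipartite, so it is of none of the four types. If a cycle omits some $s_i$, then an omitted $s_i$ is heavy. A cycle through both leaves either at most three vertices including an edge, or at most five vertices including a path of length two. So the graph is exceptional.

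\begin{problem}
Determine the finitely many exceptional graphs which are not of Types 1--4.
\end{problem}

\subsubsection*{Ore's condition}
Theorem~\ref{ThmOre} shows that large counterexamples to Conjecture~\ref{ConjOre} must have a cut vertex. We do not know whether this is true of small ones.

\begin{problem}
Does Conjecture~\ref{ConjOre} hold for every $2$-connected graph?
\end{problem}

\end{document}
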